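\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\def\rk{{\mathrm{rk}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\Out{{\mathrm{Out}}}
\def\mf{{\mathbb{F}}}
\def\cb{{\mathcal{B}}}

\begin{document}
\title{Groups with separating invariants in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every characteristic, the linear algebraic groups $G$ for which a number $\sigma(G)$ of vector variables, independent of the representation, suffices for separating invariants. When $\sigma(G)$ is finite, it lies between $r$ and $O(r^3\log\log r)$, where $r$ is the largest number of generators needed by a finite subgroup of $G$. For a finite group $\sigma(G)$ is the Helly dimension, and we prove that $r^3\log\log r$ is the exact order of magnitude of the largest Helly dimension of a finite group of rank $r$.
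\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a linear algebraic group, possibly disconnected or finite, over an algebraically closed field $k$. Write $G^\circ$ for its identity component and $R_u(G)$ for its unipotent radical. Modules are rational and finite dimensional. Two points of an affine $G$--variety are {\it separated} by an invariant regular function if it takes different values at them.

For $G$--modules $W,V$, Domokos \cite{d} introduced the number $\sigma(G,W,V)$. It is the least $d$ such that, for every $m$, two points of $W\oplus V^m$ that are separated by some invariant are separated by one involving only the variable of type $W$ and at most $d$ variables of type $V$. He bounded it in terms of $\dim(V)$, and found that for finite groups and for binary forms there is a bound that does not depend on the modules at all. We ask which groups have such a bound, and how large it is.

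\begin{definition}
Let $\sigma(G)$ be the supremum of $\sigma(G,W,V)$ over all $G$--modules $W,V$.
\end{definition}

\begin{definition}
The rank $\rk(G)$ is the least $r\in\{0,1,\ldots,\infty\}$ such that every finite subgroup of $G$ is generated by at most $r$ elements.
\end{definition}

For a finite group this is the Pr\"ufer rank. In characteristic zero $\rk(G)$ is finite by Jordan's Theorem. In positive characteristic it is finite exactly when $G^\circ$ is a torus, because otherwise $G$ contains the additive group of $k$. Put
\[\varphi(r)=(r+1)^3\log\log(r+3).\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold.
\begin{itemize}
\item[(i)] $\sigma(G)$ is finite if and only if either $\mathrm{char}(k)=0$ and $\dim R_u(G)\leq 1$, or $\mathrm{char}(k)>0$ and $G^\circ$ is a torus.
\item[(ii)] In these cases $\rk(G)\leq\sigma(G)\leq C\varphi(\rk(G))$.
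\item[(iii)] For every $r\geq 1$ there is a finite solvable group $G$ of rank at most $r$ with $\sigma(G)\geq C^{-1}\varphi(r)$.
\end{itemize}
\end{theorem}

A finite abelian group of rank $r$ has $\sigma(G)=r+1$ by \cite{ds}. So both estimates in (ii) have the best possible order of magnitude.

Most of the work concerns finite groups, for which $\sigma(G)$ equals the Helly dimension $\kappa(G)$ by \cite{d}. Section~\ref{sec:cosets} collects general facts on cosets. Section~\ref{sec:coprime} treats certain coprime extensions, and the function $\varphi$ arises there. In Section~\ref{sec:finite} we reduce arbitrary finite groups to this case, using the classification of finite simple groups, and construct the groups in (iii). Section~\ref{sec:reductive} transfers the bounds to reductive groups, and Section~\ref{sec:nonreductive} deals with the unipotent radical. Earlier work and some consequences are discussed in Section~\ref{sec:conclude}. All constants implied by $O(\cdot)$ are absolute.

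\section{General bounds for families of cosets}\label{sec:cosets}

From here up to Theorem~\ref{thm:finite} we fix an integer $r\geq 1$. All groups under consideration are finite of rank at most $r$, a property inherited by subgroups and quotients.

Cosets are left cosets. Given cosets $C_i=g_iG_i$ $(i=1,\ldots,m)$ in $G$ and a set $I$ of indices, put $C_I=\bigcap_{i\in I}C_i$ and $G_I=\bigcap_{i\in I}G_i$, with $C_\emptyset=G_\emptyset=G$. A non-empty $C_I$ is a coset of $G_I$.

The {\it Helly dimension} $\kappa(G)$ is the least $d\geq 1$ such that every family of cosets with empty intersection contains at most $d$ members with empty intersection. A family is {\it critical} if its intersection is empty, but that of every proper subfamily is not. For $G\neq 1$, the number $\kappa(G)$ is the largest size of a critical family. It does not increase on passing to subgroups or quotients.

Let $\mu(G)$ be the least $n$ such that the intersection of any family of subgroups is the intersection of at most $n$ of its members. Then $\kappa(G)\leq\mu(G)+1$ (see \cite{d}): if $G_J$ is the intersection of all the $G_i$, then each $C_i$ contains $C_J$ or is disjoint from it. To estimate $\mu(G)$, suppose that none of $G_1,\ldots,G_b$ contains the intersection of the others. Choose $g_j\notin G_j$ lying in all the other $G_i$. Then $\langle g_1,\ldots,g_b\rangle$ is not generated by fewer of the $g_j$. So we need bounds for irredundant generating sets. The argument for the next lemma is known from that subject, see Theorem 1.1 in \cite{lms}.

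\begin{lemma}\label{lemma:generation}
Let $X$ be generated by subgroups $X_1,\ldots,X_b$, and let $R$ be a solvable normal subgroup. Suppose that $X/R$ is generated by the images of $a$ of the $X_j$, and that the orders of the complemented chief factors of $X$ inside $R$ involve at most $s$ primes. Then $X$ is generated by at most $a+rs$ of the $X_j$.
\end{lemma}

\begin{proof}
Descend along a chief series of $X$ from $R$ to $1$. Let $N/N'$ be one of its factors, and suppose that the subgroup $Y$ generated so far satisfies $YN=X$. Since $N/N'$ is abelian and minimal normal in $X/N'$, either $YN'=X$, or $YN'/N'$ is a complement to $N/N'$ and a maximal subgroup of $X/N'$. In the second case one further $X_j$ gives generation modulo $N'$.

A complemented factor $N/N'$ of $p$--power order is also complemented in a Sylow $p$--subgroup of $X/N'$, so it does not lie in the Frattini subgroup of the latter. Hence a Sylow $p$--subgroup of $X/N$ needs fewer generators than one of $X/N'$. For each $p$ this happens at most $r$ times along the series.
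\end{proof}

Part (ii) below is Lemma 2.4 of \cite{ds} together with its proof.

\begin{lemma}\label{lemma:basic}
(i) If $N$ is a $p$--group, then $\mu(N)\leq r$. If $N$ is nilpotent, then $\kappa(N)\leq r+1$.

(ii) Let $N$ be normal in $G$, and $d\geq\kappa(N)$. The image of $\bigcap_iC_i$ in $G/N$ is the intersection of the images of the $C_I$ with $|I|\leq d$. In particular, $\kappa(G)\leq\kappa(N)\kappa(G/N)$.
\end{lemma}

\begin{proof}
(i) The first claim follows from Lemma~\ref{lemma:generation} with $R=X$. A coset in a nilpotent group is the product of its projections to the Sylow subgroups, which gives the second.

(ii) Identify a fibre of $G\to G/N$ with $N$ by a left translation. Each $C_i$ meets it in a coset or not at all.
\end{proof}

\section{Coprime extensions}\label{sec:coprime}

Applying Lemma~\ref{lemma:basic} (ii) along a normal series is too wasteful for our purpose. The saving comes from the following principle: if many subgroups must be intersected before the image in a quotient becomes smaller, then what is lost is detected by permutation representations of small degree.

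For a nilpotent group $F$ we write $F=F_p\times F_{p'}$, where $F_p$ is the Sylow $p$--subgroup. We use the Schur--Zassenhaus Theorem, and the equality $[[P,B],B]=[P,B]$ for a group $B$ acting on a group $P$ of coprime order.

\begin{lemma}\label{lemma:lift}
Let $N$ be a normal $p$--subgroup of $\Gamma$, and $b$ a positive integer. Let $B$ be an abelian normal $p'$--subgroup of $H=\Gamma/N$, each of whose non-trivial linear characters has more than $r/b$ conjugates under $H$. If $\Gamma_1,\ldots,\Gamma_m$ are subgroups with $\Gamma_JN=\Gamma$ whenever $|J|\leq b$, then the image of $\bigcap_i\Gamma_i$ in $H$ contains $B$.
\end{lemma}

\begin{proof}
Let $\cb_J$ be the set of subgroups of $\Gamma_J$ that are mapped isomorphically onto $B$. For $|J|\leq b$ it is non-empty, and it is a single conjugacy class under $\Gamma_J\cap N$. Among the sets of at most $b-1$ indices choose $J_0$ with $|\cb_{J_0}|$ minimal. It suffices to show that the members of $\cb_{J_0}$ lie in every $\Gamma_i$.

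Suppose that this fails for $i$, and put $J=J_0\cup\{i\}$. Then $|\cb_J|<|\cb_{J_0}|$. By minimality $|J|=b$, and $\cb_{J\setminus\{j\}}$ is strictly larger than $\cb_J$ for each $j\in J$. Fix $B_0\in\cb_J$ and put
\[P_j=[\Gamma_{J\setminus\{j\}}\cap N,\,B_0]\qquad(j\in J).\]
The subgroup generated by the members of $\cb_{J\setminus\{j\}}$ is $P_jB_0$. Since $\Gamma_J$ permutes these members, it normalizes $P_j=P_jB_0\cap N$. Moreover, $P_j$ is not contained in $\Gamma_j$, but it is contained in $\Gamma_{j'}$ for all other $j'\in J$. So none of the $P_j$ can be omitted when generating $P=\langle P_j\mid j\in J\rangle$.

Therefore the Frattini quotient $U=P/\Phi(P)$ is an irredundant sum of $b$ submodules over $\mf_p\Gamma_J$, and has at least $b$ composition factors. From $[P_j,B_0]=P_j$ we get $[U,B_0]=U$. By Maschke's Theorem, $B_0$ has no non-zero fixed vector in any composition factor. The normal $p$--subgroup $\Gamma_J\cap N$ acts trivially on these factors, so they are $H$--modules. After extension of scalars each of them contains a non-trivial character of $B$ along with all its conjugates, so it has dimension greater than $r/b$. Thus $\dim(U)>r$, contradicting the bound on the rank.
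\end{proof}

For the rest of this section assume that $G$ has normal subgroups $F\leq L$ such that
\begin{equation}\label{eq:structure}
F\mbox{ is nilpotent},\quad A=L/F\mbox{ is abelian},\quad Q=G/L\mbox{ has order prime to }|A|.
\end{equation}

\begin{proposition}\label{prop:lift}
Let $b$ be a positive integer, and let $G_1,\ldots,G_m$ be subgroups with $G_IL=G$ whenever $|I|\leq(r+1)(b+2)$. Then the image of $\bigcap_iG_i$ in $Q$ contains the intersection $M$ of all subgroups of index at most $r/b$ in $Q$.
\end{proposition}

\begin{proof}
Bars denote images in $\overline G=G/F$. Let $H$ be the intersection of the subgroups $\overline{G_J}$ with $|J|\leq b$. Add to this family one subgroup $\overline{G_I}$ with $|I|\leq 2r+1$. The intersection of any $r+1$ members of the enlarged family maps onto $Q$ by assumption. So $H\cap\overline{G_I}$ maps onto $Q$, by Lemma~\ref{lemma:basic} applied to $A$. Replace $G$ by the preimage of $H$, and $L$ and the $G_i$ by their intersections with it. This leaves $F$ and $Q$ unchanged, and now
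\begin{equation}\label{eq:supplements}
G_JF=G\ \mbox{ for }|J|\leq b,\qquad G_IL=G\ \mbox{ for }|I|\leq 2r+1.
\end{equation}

Write $\overline G=A\rtimes Q$ and put $B=[A,M]$. This subgroup is normal in $\overline G$, and $[B,M]=B$. A linear character of $B$ with at most $r/b$ conjugates is fixed by $M$, hence is trivial. For a prime $p$ put $\Gamma=G/F_{p'}$, let $N$ and $\Gamma_i$ be the images of $F$ and $G_i$ in $\Gamma$, and let $D_p$ be the image of $\bigcap_i\Gamma_i$ in $\Gamma/N=\overline G$. Lemma~\ref{lemma:lift} gives $B_{p'}\leq D_p$.

Next, $D_p$ maps onto $Q$. Indeed, since $\mu(N)\leq r$, there is a set $J$ of at most $r$ indices with $\Gamma_J\cap N\leq\Gamma_i$ for all $i$. The subgroups $\Gamma_{J\cup\{i\}}$ all contain the kernel of $\Gamma_J\to\overline G$, so $D_p$ is the intersection of their images. By (\ref{eq:supplements}), the intersection of any $r+1$ of these images maps onto $Q$. Now apply Lemma~\ref{lemma:basic} to $A$ again.

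Fix $y\in M$. Take an element of $D_p$ above $y$. Passing to a suitable power, we may assume that its order is prime to $|A|$. Since $AM/B\cong(A/B)\times M$, it then lies in $yB$. As $B_{p'}\leq D_p$, we get $y\beta_pB_{p'}\subseteq D_p$ for some $\beta_p\in B_p$. Hence $z=y\prod_p\beta_p$ belongs to every $D_p$.

Finally, identify the fibre of $G\to\overline G$ above $z$ with $F$. Each $G_i$ meets it in a coset. The condition $z\in D_p$ says that the projections of these cosets to $F_p$ have a common element. This holds for all $p$, so the cosets themselves have a common element. It lies in $\bigcap_iG_i$ and maps to $y$.
\end{proof}

\begin{proposition}\label{prop:count}
Under assumption (\ref{eq:structure}) we have
\[\kappa(G)\leq 3(r+1)\kappa(Q)+O(\varphi(r)).\]
\end{proposition}

\begin{proof}
Let $C_i=g_iG_i$ be cosets with empty intersection, and let $E_I$ be the image of $C_I$ in $Q$. Take the least $s\geq 0$ with $2^s\geq r$, and put
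\[t_j=(r+1)(2^j+2),\qquad Q_j=\bigcap_{|I|\leq t_j}E_I\qquad(j=0,\ldots,s).\]
Since $\kappa(L)\leq(r+1)^2\leq t_s$, Lemma~\ref{lemma:basic} gives $Q_s=\emptyset$. For $j=s,s-1,\ldots,0$ we construct an intersection $Z_j$ of selected sets $E_I$ such that $Z_j\cap Q_j=\emptyset$, and we count the indices used. Start with $Z_s=Q$.

Let $j\geq 1$. If $Z_j\cap Q_{j-1}=\emptyset$, put $Z_{j-1}=Z_j$. Otherwise, after a left translation of all the $C_i$, we may assume that $1\in Z_j\cap Q_{j-1}$. Then $Q'=Q_{j-1}$ and $Z'=Z_j\cap Q'$ are subgroups. Let $G'$ be the preimage of $Q'$ in $G$. For $|I|\leq t_{j-1}$ the coset $C_I\cap G'$ maps onto $Q'$, hence so does the subgroup $G_I\cap G'$. Put $n=r/2^{j-1}$, and let $M$ be the intersection of the subgroups of index at most $n$ in $Q'$. Proposition~\ref{prop:lift}, applied to $G'$ with $b=2^{j-1}$, shows that for every $I$ the set $E_I\cap Q'$ is empty or a coset of a subgroup containing $M$.

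Intersect $Z'$ successively with sets $E_I$ with $|I|\leq t_j$, making it strictly smaller each time, until it becomes empty. This is possible because $Z_j\cap Q_j=\emptyset$. Let $Z_{j-1}$ be the intersection of $Z_j$ with the sets used. The non-empty sets met on the way are cosets of a strictly descending chain of subgroups between $Z'$ and $Z'\cap M$. So the number of steps is at most $1+\Omega$, where $\Omega$ is the number of prime factors of $|Q'/M|$, counted with multiplicity.

The group $Q'/M$ embeds in a direct product of symmetric groups of degree at most $n$. Hence its Sylow $p$--subgroup has a normal series of length $\lfloor\log_pn\rfloor$ with elementary abelian factors, each of order at most $p^r$. The sum $\sum_p\lfloor\log_pn\rfloor$ counts the prime powers up to $n$, so Chebyshev's estimate gives
\[1+\Omega=O\left(\frac{rn}{\log(2n)}\right).\]
Since $t_j=O(r^2/n)$ and $n>2^{s-j}$, the passage from $Z_j$ to $Z_{j-1}$ uses $O(r^3/(s-j+1))$ indices. Summing over $j$, the set $Z_0$ uses $O(r^3\log(s+1))=O(\varphi(r))$ indices.

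Finally, $Z_0\cap Q_0=\emptyset$. So $Z_0$ has empty intersection with at most $\kappa(Q)$ of the sets $E_I$ with $|I|\leq t_0=3(r+1)$. The cosets $C_i$ whose indices have been used have no common element.
\end{proof}

\section{Finite groups}\label{sec:finite}

We first record the known properties of simple groups that we need. The Tits group is counted among the sporadic groups.

\begin{lemma}\label{lemma:simple}
There is an absolute constant $c\geq 7$ such that the following hold for every non-abelian simple group $T$ of rank at most $r$.
\begin{itemize}
\item[(i)] If $T$ is a section of $\GL_n(\mf_\ell)$, with $\ell$ prime, and $T$ is not of Lie type in characteristic $\ell$, then the primes dividing $|T|$ are at most $cn$.
\item[(ii)] If $T$ is of Lie type in characteristic $p$, then it has an elementary abelian subgroup of order $p^e$ such that $|T|\leq p^{ce}$ and $T$ is a section of $\GL_n(\mf_p)$ for some $n\leq ce$.
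\item[(iii)] We have $|\Out(T)|\leq cr^2$, and the primes dividing $|\Out(T)|$ are at most $cr$. If $T$ is not of Lie type, then the primes dividing $|T|$ are at most $cr$.
\end{itemize}
\end{lemma}

\begin{proof}
For a group of Lie type let $l$ be the untwisted Lie rank and $q=p^f$ the field parameter. For the Suzuki and Ree groups we take $q^2$ to be the size of the field.

(i) By the theorem of Feit and Tits \cite{ft} (see also \cite{kl2}), either $T$ has a faithful projective representation of degree at most $n$ in characteristic $\ell$, or $T$ embeds in $\mathrm{Sp}_{2a}(2)$ with $2^a\leq n$. In the second case the prime divisors of $|T|$ are at most $2^a+1$. Consider the first case. An alternating group of degree $u\geq 9$ has $n\geq u-2$ (see Section 5.3 of \cite{kl}). For a group of Lie type the bounds of Landazuri and Seitz \cite{ls} give $q^l=O(n)$, and the order formulas show that every prime divisor of $|T|$ is $O(q^l)$. The finitely many remaining groups only affect $c$.

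(ii) The order of $T$ is $q^{O(l^2)}$, and the adjoint representation has dimension $O(l^2f)$ over $\mf_p$. The $p$--rank $e$ satisfies $l^2f=O(e)$, see Section 3.3 of \cite{gls}.

(iii) For a group of Lie type, $|\Out(T)|$ is the product of a diagonal factor $O(l)$, a field factor $O(f)$ and a graph factor at most $6$. Here $l^2f=O(r)$ by the proof of (ii). For the other groups $|\Out(T)|\leq 4$, and the alternating group of degree $u$ has rank at least $\lfloor u/3\rfloor$.
\end{proof}

Put $\theta=c^2r$. Call a non-abelian simple group {\it large} if its order has a prime divisor greater than $\theta$. A large group is of Lie type. Its characteristic is unique, since the groups having two characteristics involve only primes up to $7$. By Lemma~\ref{lemma:simple} (i),
\begin{equation}\label{eq:large}
\mbox{a large section of $\GL_n(\mf_\ell)$ with $n\leq cr$ has characteristic $\ell$.}
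\end{equation}
The groups without large composition factors form a class closed under subgroups, quotients and extensions. So every group $H$ has a smallest normal subgroup $H^\sharp$ with quotient in this class. We have $(H^\sharp)^\sharp=H^\sharp$, and $K\leq H$ implies $K^\sharp\leq H^\sharp$. The property $H^\sharp=H$ passes to quotients and to joins.

If $S=T_1\times\cdots\times T_t$ is a product of non-abelian simple groups, then $t\leq r$, as each $T_i$ contains an involution. Moreover, $|\Out(S)|$ divides $t!\prod_i|\Out(T_i)|$, so its prime divisors are at most $\theta$.

\begin{lemma}\label{lemma:large}
If $X$ is generated by subgroups $X_j$ with $X_j^\sharp=X_j$, then it is generated by $O(r^2)$ of them.
\end{lemma}

\begin{proof}
We have $X^\sharp=X$, so $X$ is perfect. Let $R$ be its solvable radical, and $S=T_1\times\cdots\times T_t$ the socle of $X/R$. The quotient $(X/R)/S$ embeds in $\Out(S)$, so it has no large composition factor and is trivial. Thus $X/R=S$. Each $T_i$ is a quotient of $X$, so it is large, say of characteristic $p_i$.

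Let $Y\leq T_i$ be generated by the images of some of the $X_j$. By Lemma~\ref{lemma:simple} (ii) and (\ref{eq:large}), every large composition factor of $Y$ has order divisible by $p_i$. Since $Y^\sharp=Y$, it follows that $Y$ is generated by its $p_i$--elements. Hence every proper subgroup of $Y$ has index at least $p_i$. Adding the $X_j$ one at a time, we find that $T_i$ is generated by the images of at most $\log_{p_i}|T_i|\leq cr$ of them.

So the images of at most $cr^2$ of the $X_j$ generate a subdirect subgroup of $S$. Such a subgroup is a product of diagonal subgroups, indexed by the blocks of a partition of $\{1,\ldots,t\}$, and a strictly larger subdirect subgroup has more blocks. Thus at most $t$ further $X_j$ are needed to generate $S$.

A complemented abelian chief factor of $X$ is not central, because $X$ is perfect. If it has order $\ell^u$, then $u\leq r$ and a non-trivial quotient of $X$ embeds in $\GL_u(\mf_\ell)$. This quotient maps onto some $T_i$, so $\ell=p_i$ by (\ref{eq:large}). Hence Lemma~\ref{lemma:generation} applies with $a\leq cr^2+r$ and $s\leq r$.
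\end{proof}

\begin{lemma}\label{lemma:hall}
Suppose that $G$ has no large composition factor, and let $F$ be its Fitting subgroup. Then $G/F$ has an abelian normal Hall subgroup for the set of primes greater than $\theta$.
\end{lemma}

\begin{proof}
The property in question passes to direct products and subgroups, and $F$ is the intersection of the centralizers of the chief factors of $G$. So it suffices to treat the group $Y$ induced by $G$ on one chief factor. If the factor is non-abelian, then $|Y|$ has no prime divisor greater than $\theta$. Otherwise $Y$ is an irreducible subgroup of $\GL_u(\mf_\ell)$ with $u\leq r$, and $O_\ell(Y)=1$.

Let $y\in Y$ be a $q$--element, where $q>\theta$; in particular $u<q-1$. We show that $y$ centralizes the generalized Fitting subgroup $F^*(Y)$. If $K$ is the product of the components of $Y$, then $\mathrm{Aut}(K)$ embeds in $\mathrm{Aut}(K/Z(K))$, whose order is prime to $q$. So $y$ centralizes $K$.

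Let $p\neq q,\ell$ be a prime. By the Fong--Swan Theorem (see \cite{se}), the Brauer character of the solvable group $O_p(Y)\langle y\rangle$ on $\mf_\ell^u$ comes from a complex representation of degree $u$. This representation is faithful on $O_p(Y)$. By It\^o's Theorem \cite{i}, a finite solvable complex linear group of degree less than $q-1$ has a normal Sylow $q$--subgroup. Hence $y$ centralizes $O_p(Y)$.

If $q\neq\ell$, then $O_q(Y)$ is diagonalizable over $\overline{\mf}_\ell$, because $u<q$. The element $y$ permutes the at most $u$ characters that occur, so it fixes each of them and centralizes $O_q(Y)$.

Thus all such elements $y$ lie in $C_Y(F^*(Y))=Z(F^*(Y))$, which is an abelian normal subgroup of $Y$.
\end{proof}

\begin{lemma}\label{lemma:small}
If the primes dividing $|Q|$ are at most $\theta$, then $\kappa(Q)=O(r^2)$.
\end{lemma}

\begin{proof}
As explained in Section~\ref{sec:cosets}, it suffices to bound the size of an irredundant generating set of a subgroup $X\leq Q$. Let $R$ be the solvable radical of $X$. Lemma~\ref{lemma:generation} gives the bound $\log_2|X/R|+r\theta$.

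Let $S$ be the socle of $X/R$, so that $|X/R|\leq|S||\Out(S)|$. We have $\log|\Out(S)|=O(r\log(2r))$. There are at most $r$ sporadic factors in $S$, and the degrees of the alternating factors add up to $O(r)$, as one sees from elementary abelian $3$--subgroups. These factors contribute $O(r\log(2r))$ to $\log|S|$. By Lemma~\ref{lemma:simple} (ii), the product of the factors of Lie type in characteristic $p$ has order at most $p^{cr}$, because the corresponding numbers $e$ add up to at most $r$. So the factors of Lie type contribute at most $cr\sum_{p\leq\theta}\log p=O(r^2)$.
\end{proof}

\begin{theorem}\label{thm:finite}
A finite group $G$ of rank $r\geq 1$ satisfies $r\leq\kappa(G)=O(\varphi(r))$.
\end{theorem}

\begin{proof}
By the theorem of Guralnick \cite{gu} and Lucchini \cite{lu}, a finite group whose Sylow subgroups are generated by $e$ elements is generated by $e+1$ elements. So for $r\geq 2$ the group $G$ has a section $\mf_p^{\,r-1}$. There the hyperplanes $x_i=0$ and $\sum x_i=1$ form a critical family of size $r$. This gives the lower bound.

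For the upper bound, choose an integer $b=O(r^2)$ greater than the bound in Lemma~\ref{lemma:large}. Let $C_i=g_iG_i$ be cosets with empty intersection. Among the sets of at most $b-1$ indices choose $J$ with $|(G_J)^\sharp|$ minimal. We claim that $(G_J)^\sharp\leq G_i$ for all $i$.

Suppose that this fails for $i$, and put $I=J\cup\{i\}$. Then $|(G_I)^\sharp|<|(G_J)^\sharp|$. Hence $|I|=b$, and for each $j\in I$ the group $X_j=(G_{I\setminus\{j\}})^\sharp$ is larger than $(G_I)^\sharp$. Since $X_j^\sharp=X_j$, it follows that $X_j\not\leq G_j$. On the other hand, $X_j\leq G_{j'}$ for all other $j'\in I$. So none of the $b$ subgroups $X_j$ lies in the join of the others, contradicting Lemma~\ref{lemma:large}. This proves the claim.

If $C_J=\emptyset$, we are done. Otherwise translate so that $C_J=G_J$. Each $C_i\cap G_J$ is then empty or the preimage of a coset in $H=G_J/(G_J)^\sharp$. Thus at most $b-1+\kappa(H)$ of the $C_i$ have empty intersection. By Lemma~\ref{lemma:hall}, the group $H$ satisfies (\ref{eq:structure}), with a quotient $Q$ to which Lemma~\ref{lemma:small} applies. Proposition~\ref{prop:count} gives $\kappa(H)=O(\varphi(r))$.
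\end{proof}

The following construction shows that the order of magnitude cannot be improved.

\bigskip
{\bf Example.} Say that a coset in a finite group $H$ has {\it type} $(K,S)$ if it is the preimage of a coset of $S\leq K$ under a homomorphism $H\to K$. Let $D_1,\ldots,D_m$ be a critical family in $H$, with $D_1$ of type $(K,S)$. Suppose that $S$ is the stabilizer of a vector $u$ in an $\mf_\ell K$--module $U$. Then $D_1=\{h\mid hu=u'\}$ for some $u'\in U$. For $a\geq 1$, consider in $U^a\rtimes H$ the preimages of $D_2,\ldots,D_m$, together with the $a+1$ sets
\[\{(x,h)\mid x_i=0\}\quad(i=1,\ldots,a),\qquad\{(x,h)\mid hu+x_1+\cdots+x_a=u'\}.\]
Each new set consists of the elements carrying one given point of $U$ to another, under the affine action $v\mapsto hv+x_i$ or $v\mapsto hv+\sum x_i$. The point stabilizers in $U\rtimes K$ are conjugate to $K$, so the new sets are cosets of type $(U\rtimes K,K)$. The preimages keep their types.

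This family is critical. A common element would have $x=0$ and $h\in\bigcap_jD_j$. If the preimage of $D_j$ is omitted, take $x=0$ and $h\in\bigcap_{i\neq j}D_i$. If a new coset is omitted, take $h\in\bigcap_{i\geq 2}D_i$ and solve the remaining $a$ equations for $x$. We say that $D_1$ has been {\it expanded} by $(U,a)$.

Let $n\geq 5$, and let $e+1$ be the number of odd primes $p\leq n$. Start with a critical family of $e+1$ affine hyperplanes in $\mf_2^{\,e}$. They have type $(C_2,1)$, and we label them by these primes. For each $p$ perform three rounds of expansions.
\begin{enumerate}
\item Expand the coset labelled $p$ by $(\mf_p,n)$, where $C_2$ acts by sign and $u=1$. This gives $n+1$ cosets of type $(D,C_2)$, where $D$ is dihedral of order $2p$.
\item Expand each of these by $(\mf_q^2,n)$, choosing every time a new prime $q>n$ with $q\equiv 1\bmod p$. Here a generating rotation acts as $\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta$ of order $p$, the group $C_2$ interchanges the coordinates, and $u=(1,1)$. We get $(n+1)^2$ cosets, each of a type $(\mf_q^2\rtimes D,D)$.
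\item Expand each of these by $(U,\lfloor n/p\rfloor)$, choosing every time a new prime $\ell\equiv 1\bmod q$. Here $U$ is the $2p$--dimensional module over $\mf_\ell$ induced from a non-trivial character $\chi$ of $\mf_q^2$, and $u=\sum_{h\in D}h\otimes 1$. A translation fixing $u$ lies in the kernel of every $D$--conjugate of $\chi$. It is trivial since $\mf_q^2$ is irreducible, so the stabilizer of $u$ is $D$.
\end{enumerate}
No prime is used twice. So the resulting solvable group $G$ has elementary abelian Sylow subgroups of rank at most $2n$, and $\rk(G)\leq 2n+1$ by \cite{gu,lu}. By Mertens' Theorem,
\[\kappa(G)\geq(n+1)^2\sum_{3\leq p\leq n}\frac np=(1+o(1))\,n^3\log\log n.\]
Since $\sigma(G)=\kappa(G)$, this proves Theorem~\ref{thm:main} (iii), small values of $r$ being absorbed by the constant.

\section{Reductive groups}\label{sec:reductive}

We return to linear algebraic groups. The projection of a point $x$ of a product to the factors indexed by $I$ is denoted by $x_I$. The first two statements hold for arbitrary $G$.

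\begin{lemma}\label{lemma:varieties}
Let $Y,X_1,\ldots,X_m$ be affine $G$--varieties. If two points of $Y\times\prod_iX_i$ are separated by an invariant, then they are separated by one that involves only $Y$ and at most $\sigma(G)$ of the $X_i$.
\end{lemma}

\begin{proof}
A given invariant $f$ lies in $W^*\otimes V_1^*\otimes\cdots\otimes V_m^*$ for suitable finite dimensional submodules $W^*\subseteq k[Y]$ and $V_i^*\subseteq k[X_i]$. Put $V=\bigoplus_iV_i$. Evaluation defines equivariant morphisms $Y\to W$ and $X_i\to V_i\subseteq V$, and $f$ is the pullback of a multilinear invariant on $W\oplus V^m$. Apply the definition of $\sigma(G,W,V)$ to the images of the two points, and pull back.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\sigma(G)\geq\rk(G)$.
\end{proposition}

\begin{proof}
Let $g_1H_1,\ldots,g_mH_m$ be a critical family in a finite subgroup of $G$. The points $(H_i)_i$ and $(g_iH_i)_i$ of the affine variety $\prod_iG/H_i$ lie in different $G$--orbits, while their projections to any proper subproduct lie in the same orbit. The $G$--invariants on this product are the invariants of the finite group $\prod_iH_i$ on the affine variety $G\backslash G^m\cong G^{m-1}$, so they separate all orbits. Hence $\sigma(G)\geq m$ by Lemma~\ref{lemma:varieties}. Now use the lower bound in Theorem~\ref{thm:finite}.
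\end{proof}

In particular, $\sigma(G)=\infty$ if $\mathrm{char}(k)>0$ and $G^\circ$ is not a torus. For the rest of this section assume that $G$ is reductive, and that $G^\circ$ is a torus if $\mathrm{char}(k)>0$. We follow the plan of \cite{ds}, which combines the Helly dimension with a bound on the number of factors needed to keep an orbit closed. A rough bound of the latter kind is enough here.

\begin{lemma}\label{lemma:closed}
Suppose that $x\in V_0\oplus\cdots\oplus V_m$ has a closed orbit. There is a set $I\ni 0$ of at most $2\dim(G)+1$ indices such that, for all $J\supseteq I$, the orbit of $x_J$ is closed and $G_{x_J}^\circ=G_x^\circ$.
\end{lemma}

\begin{proof}
If the two properties hold for $I$, then they hold for all $J\supseteq I$ (Proposition 5.2 in \cite{ds}). Indeed, a boundary point of the orbit of $x_J$ would have a stabilizer of dimension greater than $\dim(G_x)$, although it projects into the closed orbit of $x_I$. We may also assume that $G$ is connected. For tori the statement is proved in Section 5 of \cite{ds} by a theorem of Carath\'eodory type. In characteristic zero we argue similarly, with the moment map in place of the weights.

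The data are defined over an algebraically closed subfield that embeds in $\mathbb{C}$, so we may assume $k=\mathbb{C}$. Choose a maximal compact subgroup and invariant Hermitian forms on the $V_i$. The moment maps $\nu_i$ take values in a real vector space of dimension $\dim(G)$, and $\nu_i(tv)=t^2\nu_i(v)$ for real $t$. By the Kempf--Ness Theorem \cite{kn}, an orbit in $\bigoplus_{i\in I}V_i$ is closed if and only if it contains a zero of $\sum_{i\in I}\nu_i$. Moving $x$ in its orbit, assume that $\sum_{i=0}^m\nu_i(x_i)=0$.

By successively lowering the dimension of the stabilizer, choose $I_0\ni 0$ with $|I_0|\leq\dim(G)+1$ and $G^\circ_{x_{I_0}}=G_x^\circ$. The vector $-\sum_{i\in I_0}\nu_i(x_i)$ lies in the convex cone spanned by the other $\nu_i(x_i)$. By Carath\'eodory's Theorem, at most $\dim(G)$ of them are needed to express it. Adding their indices to $I_0$, we get a set $I$ and a relation $\sum_{i\in I}c_i\nu_i(x_i)=0$ with all $c_i>0$. So $(\sqrt{c_i}\,x_i)_{i\in I}$ has a closed orbit. Rescaling the summands commutes with $G$, so $x_I$ has a closed orbit as well.
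\end{proof}

\begin{theorem}\label{thm:reductive}
For $G$ as above we have $\sigma(G)=O(\varphi(\rk(G)))$.
\end{theorem}

\begin{proof}
Put $r=\rk(G)$. A maximal torus has dimension at most $r$, so $\dim(G)=O(r^2)$. Let $x,y\in W\oplus V^m$ be separated by an invariant. Passing to points of their orbit closures changes the value of no invariant, so we may assume that both orbits are closed. Let $I$ be the union of the two sets given by Lemma~\ref{lemma:closed}, with $V_0=W$. Invariants separate distinct closed orbits, so it suffices to find a set $J\supseteq I$ of size $O(\varphi(r))$ with $y_J\notin Gx_J$.

We may assume that $x_I=y_I$; let $H$ be the stabilizer of this point. Then $H^\circ$ fixes $x$, so each set $\{h\in H\mid hx_i=y_i\}$ is empty or the preimage of a coset in $H/H^\circ$. These sets have no common element, hence the same holds for at most $\kappa(H/H^\circ)$ of them. Add their indices to $I$ to obtain $J$. The group $H/H^\circ$ is a quotient of a finite subgroup of $H$ (Lemme 5.11 in \cite{bs}), so it has rank at most $r$. Now apply Theorem~\ref{thm:finite}.
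\end{proof}

\section{Non-reductive groups}\label{sec:nonreductive}

It remains to consider groups with a non-trivial unipotent radical in characteristic zero, which we assume throughout this section. Write $G=R_u(G)\rtimes L$ with $L$ reductive. The first result adapts the classical passage from the additive group to $\SL_2$ (see \cite{gr}).

\begin{proposition}\label{prop:one}
If $\dim R_u(G)=1$, then $\sigma(G)=O(\varphi(\rk(G)))$.
\end{proposition}

\begin{proof}
The group $L$ acts on the Lie algebra $ke$ of $R_u(G)$ by a character $\chi$. Let $l\in L$ act on $k^2$ by $\mathrm{diag}(1,\chi(l)^{-1})$, and on $\SL_2$ by conjugation with this matrix. The reductive group $\widehat G=\SL_2\rtimes L$ acts on $k^2$. The stabilizer of $(1,0)$ is isomorphic to $G$, and we identify the two.

Every $G$--module $V$ extends to $\widehat G$. To see this, choose an $L$--stable complement $M_n$ to $\ker e^n+e(\ker e^{n+2})$ in $\ker e^{n+1}$, for each $n\geq 0$. The Jordan normal form of $e$ gives $V=\bigoplus_{0\leq j\leq n}e^jM_n$. Define $f(e^jv)=j(n-j+1)e^{j-1}v$ for $v\in M_n$. Then $e,f,[e,f]$ satisfy the relations of $\mathfrak{sl}_2$, and $lfl^{-1}=\chi(l)^{-1}f$ for $l\in L$. This gives the extension.

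The orbit $\widehat G/G=k^2\setminus\{0\}$ has a complement of codimension two. So for every $\widehat G$--module $X$, restriction to $X\times\{(1,0)\}$ is an isomorphism $k[X\oplus k^2]^{\widehat G}\to k[X]^G$. Therefore $\sigma(G,W,V)\leq\sigma(\widehat G,W\oplus k^2,V)$. The finite subgroups of $\SL_2$ are generated by two elements, so $\rk(\widehat G)\leq\rk(G)+2$. Now apply Theorem~\ref{thm:reductive}.
\end{proof}

The next proof uses actions of the kind introduced by Nagata. For $s=2$ the determinants that occur in it are those of Castravet and Tevelev \cite{ct}.

\begin{theorem}\label{thm:infinite}
If $\dim R_u(G)\geq 2$, then $\sigma(G)=\infty$.
\end{theorem}

\begin{proof}
Passing to a quotient does not increase $\sigma$, and a nilpotent Lie algebra of dimension at least two has an abelianization of dimension at least two. So we may assume that $G=A\rtimes L$, where $A$ is an $L$--module of dimension $s\geq 2$. Let $G$ act on $Z=A^*\times k^2$ by
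\[a\cdot(\lambda,x,y)=(\lambda,x,y+\lambda(a)x),\qquad l\cdot(\lambda,x,y)=(l\lambda,x,y)\qquad(a\in A,\ l\in L).\]
Fix $n\geq 1$. Let $P_1,\ldots,P_u$ and $R_1,\ldots,R_v$ be bases of the spaces of forms of degree $n$ and $n+1$ on $A^*$. Then $v/u=(n+s)/(n+1)$.

Use coordinates $(\lambda,x,y;\lambda',x',y')$ on $Z\times Z$. The polynomials that, for some $t\geq 0$, are homogeneous of degree $ut$ in $x,y$ and of degree $vt$ in $x',y'$ span a finitely generated $G$--stable algebra. Let $X$ be the corresponding affine $G$--variety. Choose $\lambda_i,\lambda_i'\in A^*$ $(i=1,\ldots,v)$ in general position. Precisely, we require that they are pairwise linearly independent, that no non-zero form of degree $n$ vanishes at $u$ of the $\lambda_i$, and that no non-zero form of degree $n+1$ vanishes at all the $\lambda_i'$. Let $\xi,\eta\in X^v$ be the points whose components are the images of
\[(\lambda_i,0,1;\lambda_i',1,0)\quad\mbox{and}\quad(\lambda_i,0,0;\lambda_i',0,0),\]
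respectively.

{\it The points $\xi$ and $\eta$ are separated by an $A$--invariant.} Assign to a point of $Z$ the column with entries
\[yP_1(\lambda),\ldots,yP_u(\lambda),\ xR_1(\lambda),\ldots,xR_v(\lambda).\]
The determinant of $u+v$ such columns is $A$--invariant, since an element of $A$ adds linear combinations of the last $v$ rows to the first $u$ rows. For $S\subseteq\{1,\ldots,v\}$ of size $u$, let $\Delta_S$ be the determinant on $(Z\times Z)^v$ formed from the unprimed points with index in $S$ and all $v$ primed points. Multiply the $\Delta_S$ over the $v$ cyclic intervals $S$ of length $u$. The product has degree $u$ in each pair $x_i,y_i$ and degree $v$ in each pair $x_i',y_i'$, so it is a function on $X^v$. It vanishes at $\eta$. At $\xi$ each matrix is block diagonal with two invertible blocks, so the product does not vanish there.

{\it An $A$--invariant separating them involves many factors.} Suppose that it involves $d$ factors. Substitute the chosen values for the variables $\lambda,\lambda'$. We get a polynomial in $N=2d$ pairs of variables. Rename the pairs as $x_j,y_j$ and the attached linear forms as $\alpha_j$ $(j=1,\ldots,N)$. The polynomial is killed by the derivations $\sum_j\alpha_j(a)x_j\partial/\partial y_j$ for $a\in A$. So are its homogeneous components with respect to the degrees in the individual pairs and the total degree in the $y_j$.

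The value at $\eta$ is the constant term, so some non-constant component $f$ does not vanish at $\xi$. In the original notation, $f$ contains a monomial $\prod_iy_i^{ut_i}(x_i')^{vt_i}$. Thus $f$ has total degree $(u+v)t$, and degree $ut$ in the $y_j$, where $t=\sum t_i>0$.

Choose $j$ such that the degree $d_j$ of $f$ in the pair $x_j,y_j$ is at least $(u+v)t/N$. The $A$--translates of the hyperplane $y_j=0$ form a dense set, so the restriction of $f$ to this hyperplane is non-zero. It has the form $x_j^{d_j}g$, where $g$ depends on the other pairs and is invariant under $\ker\alpha_j$. By pairwise independence, some $a\in\ker\alpha_j$ has $\alpha_i(a)\neq 0$ for all $i\neq j$. After rescaling the $x_i$, the polynomial $g$ is killed by $\sum_{i\neq j}x_i\partial/\partial y_i$. So it is a highest weight vector for $\mathfrak{sl}_2$, and its degree in the $x_i$ is at least its degree $ut$ in the $y_i$. Hence
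\[(u+v)t\left(1-\frac1N\right)\geq\deg(g)\geq 2ut.\]
It follows that $N\geq(u+v)/(v-u)>2(n+1)/(s-1)$.

Finally, put $Y=G/A$. Restriction to the base point of $Y$ identifies the $G$--invariants on $Y\times X^d$ with the $A$--invariants on $X^d$, for every $d$. Lemma~\ref{lemma:varieties} now gives $\sigma(G)>(n+1)/(s-1)$, and $n$ was arbitrary.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{thm:main} follow from Propositions~\ref{prop:lower} and \ref{prop:one} and Theorems~\ref{thm:reductive} and \ref{thm:infinite}.

\section{Concluding remarks}\label{sec:conclude}

In \cite{d} the Helly dimension of a finite group is bounded in terms of the length of its subgroup chains, and by $6$ for the finite subgroups of $\SL_2(\mathbb{C})$. The closest later work is that of Domokos and Szab\'o \cite{ds}. They computed $\kappa$ for abelian groups, and deduced from Jordan's Theorem a bound in terms of the degree of a faithful representation in characteristic zero. They also proved statements like Lemma~\ref{lemma:closed} for tori, $\SL_2$ and $\GL_2$, and asked about general reductive groups. Bounds on the number of variables for diagonalizable groups are given in \cite{d2}.

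Neither the length nor the least degree of a faithful complex representation is bounded in terms of the rank. For instance, $\GL_n(\mf_p)$ has rank $O(n^2)$, by \cite{gu,lu} and the structure of its Sylow subgroups. So for any subgroup of $\GL_n(\mf_p)$, acting on any modules over any field, a number of variables that is polynomial in $n$ and independent of $p$ suffices for separation.

The relational complexity of a permutation group is the least $d$ such that its orbits on tuples of any length are determined by its orbits on subtuples of length $d$. As observed in \cite{d}, the maximum of this number over all actions of a finite group $G$ is $\kappa(G)$. Thus every finite permutation group of rank $r$ has relational complexity $O(\varphi(r))$, and this is optimal. For primitive actions of simple groups of Lie type, Gill and Liebeck \cite{gl} proved a bound polynomial in the Lie rank. Theorem~\ref{thm:finite} needs no hypothesis on the action, but for these groups it depends also on the degree of the field over its prime field.

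If finitely many closed cosets in a profinite group have empty intersection, then so do their images in some finite continuous quotient. Hence a profinite group has finite Helly dimension, in the sense of \cite{ds}, if and only if the ranks of its finite continuous quotients are bounded.

For rational invariants in characteristic zero, a bound on the number of factors depending only on the group exists for every linear algebraic group \cite{ds}. By Theorem~\ref{thm:infinite} this is false for polynomial invariants, already for the two--dimensional vector group.

\end{document}
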